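# Sharp upper tails for arithmetic progressions and random induced subhypergraphs, including the critical windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the number of edges induced by a $p$-random set of vertices in an almost linear uniform hypergraph. Warnke determined the order of $-\log\mathbb P(X\ge \mathbb EX+t)$ for most $(p,t)$ and conjectured that his bounds hold for all deviations $t\ge\sqrt{\operatorname{Var}X}$. We prove this conjecture. We also obtain the leading constant, for a larger class of hypergraphs, through a single variational formula. For arithmetic progressions this settles the boundary cases left open by Harel, Mousset and Samotij. In particular, we locate a first-order transition at which a cluster carrying two thirds of the excess progressions appears.

## 1. Introduction

Fix integers $2\le q<k$ and constants $a>0$, $D\ge1$ and $\gamma\in(0,1)$. Let $H$ be a $k$-uniform hypergraph on an $n$-element set $V$, and let $e(S)$ be the number of edges inside $S\subseteq V$. We assume that

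$$e(V)\ge an^q,\qquad\text{and any $q$ vertices lie in at most $D$ edges.}\tag{H}$$

For $q=2$ these are the *almost linear* hypergraphs of [10]. In the following three examples, $V=[n]$ and $e(V)\sim\kappa n^q$.

| Edges | Edge size | $q$ | $\kappa$ |
|---|---|---|---|
| $k$-term arithmetic progressions | $k$ | 2 | $1/(2(k-1))$ |
| Schur triples $x+y=z$ | 3 | 2 | $1/4$ |
| Additive quadruples $x+w=y+z$ | 4 | 3 | $1/12$ |

Let $R\subseteq V$ contain each vertex independently with probability $p\in(0,1-\gamma]$. Put

$$X=e(R),\quad \mu=\mathbb EX,\quad \sigma^2=\operatorname{Var}X,\quad L=\log(1/p),\quad \Phi=-\log\mathbb P(X\ge\mu+t).$$

Let $\varphi(x)=(1+x)\log(1+x)-x$. Define $G(y)=\sigma^2\varphi(y/\sigma^2)$ for $y\ge0$, and $G(y)=0$ for $y<0$. Asymptotically, $G(y)$ is the Gaussian rate $y^2/(2\sigma^2)$ when $y=o(\sigma^2)$, and the Poisson rate $\mu\varphi(y/\mu)$ when $\sigma^2\sim\mu$.

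### Previous results

**Order of magnitude.** Let $q=2$ and $\Lambda=\mu(1+np^{k-1})$. Warnke [10, Theorem 6] considered the bounds

$$\Phi\ge c_1\min\{\varphi(t/\mu)\mu^2/\Lambda,\ \sqrt t\log(\mathrm e/p)\}-\log(1+1/n),\tag{1}$$

$$\Phi\le C_1\min\{\varphi(t/\mu)\mu^2/\Lambda,\ \sqrt t\,L\}+C_1.\tag{2}$$

In (2) it is assumed that $\mu+t\ge1$ and that the following *clustering condition* holds: for $x=\min\{\lambda_*t,\mu+t\}$, some set of at most $D\max\{\sqrt x,1\}$ vertices spans at least $x$ edges. The constants $c_1,C_1>0$ and $\lambda_*\ge1$ depend on $k,a,D,\gamma$.

His theorem gives both bounds for large $n$ and all $t\ge\sigma$, except possibly when

$$n^{-2/(k+1/3)}<p<\Big(\frac{\log n}{n}\Big)^{1/(k-1)}\quad\text{and}\quad t<\mu^{2/3}(\log n)^{4/3}.\tag{3}$$

He conjectured that no exception is needed [10, Section 1.1]. In [11] he treated general $q$, again up to constant factors.

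**Leading constant.** For arithmetic progressions, the asymptotics of $\Phi$ were found in various ranges by Bhattacharya, Ganguly, Shao and Zhao [1], by Harel, Mousset and Samotij [6], and by Griffiths, Koch and Secco [5]. The strongest result is that of Harel, Mousset and Samotij [7]. For $\Omega(n^{-2/k})\le p\ll1$ and $t\gg\sigma$, it states in our notation that:

- $\Phi\sim G(t)$ if $G(t)\ll\sqrt t\,L$ and $np^{k-1}$ tends to $0$ or $\infty$;
- $\Phi\sim\sqrt{2(k-1)t}\,L$ if $G(t)\gg\sqrt t\,L$ and $\mu+t\le e(V)$.

This leaves open the window $G(t)=\Theta(\sqrt t\,L)$, and also all smaller deviations when $p=\Theta(n^{-1/(k-1)})$. The possibility of hybrid behaviour at such boundaries is raised in [5].

For hypergraphs satisfying (H) whose degrees have variance of order $n^{2q-2}$, the paper [5] gives the Gaussian rate when $\sqrt{\log n/(np)}\ll t/\mu\ll p^{(k-q)/(2q-2)}$.

### New results

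We consider sequences $(H,p,t)$ with $n\to\infty$ such that

$$t\to\infty,\qquad t/\sigma\to\infty,\qquad \mu+t\le e(V),\qquad pt=o(n^q).\tag{A}$$

The last condition is automatic if $p\to0$. It excludes only the dense problem, where $p=\Theta(1)$ and $t=\Theta(n^q)$. Define

$$I(t)=\min_{U\subseteq V}\big\{|U|L+G(t-e(U))\big\}.$$

**Theorem 1.** *Assume (H) and (A), and fix $\varepsilon\in(0,1/2]$ and $C>0$.*

*(a) For large $n$, $\ \Phi\ge(1-\varepsilon)\min\{I((1-\varepsilon)t),\ Ct^{1/q}L\}$.*

*(b) If $I((1+\varepsilon)t)\le Ct^{1/q}L$, then for large $n$,*
$$(1-\varepsilon)I((1-\varepsilon)t)\le\Phi\le(1+\varepsilon)I((1+\varepsilon)t).$$

*(c) Under the hypothesis of (b), conditionally on $X\ge\mu+t$, with probability $1-o(1)$ the set $R$ contains a set $U$ with*
$$|U|L+G((1-\varepsilon)t-e(U))\le(1+\varepsilon)I((1+\varepsilon)t).$$
*If also $G(t)=\Omega(t^{1/q}L)$, then $U$ can be chosen so that $e(S)\le e(U)+\varepsilon t$ for every $S\subseteq R$ with $|S|\le Ct^{1/q}$.*

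The hypothesis of (b) holds for some $C$ if some $O(t^{1/q})$ vertices span $(1+\varepsilon)t$ edges, which is the analogue of Warnke's clustering condition. It also holds for every $H$ when $G(t)=O(t^{1/q}L)$.

In the three examples the answer is explicit, with no exceptional windows.

**Theorem 2.** *For arithmetic progressions, Schur triples and additive quadruples, (A) implies*
$$\Phi\sim J(t):=\min_{0\le s\le t}\big\{G(t-s)+(s/\kappa)^{1/q}L\big\}.$$

**Theorem 3.** *Warnke's conjecture is true. That is, for $q=2$, suitable constants and large $n$, the bounds (1) and (2) hold for all $p\in(0,1-\gamma]$ and $t\ge\sigma$. As in [10], the bound (2) assumes $\mu+t\ge1$ and the clustering condition.*

**The critical window.** Consider $k$-term progressions with $p\to0$ and $\sigma/L\to\infty$. Put

$$t_c=3\Big(\frac{(k-1)\sigma^4L^2}{4}\Big)^{1/3},$$

so that $t_c=o(\sigma^2)$. If $t\sim\theta t_c$ with $\theta>0$ fixed, Theorem 2 gives

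$$\Phi\sim\frac{t^2}{2\sigma^2}\ \min_{0\le x\le1}\Big\{(1-x)^2+\theta^{-3/2}\sqrt{32x/27}\Big\}.$$

The maximum of $\sqrt x(2-x)$ is $\sqrt{32/27}$, attained at $x=2/3$. Hence the Gaussian rate is correct exactly when $\theta\le1$. For $\theta<1$ the only minimiser is $0$, while for $\theta>1$ every minimiser is at least $2/3$.

By Theorem 1(c), the conditioned random set makes the same jump. For $\theta<1$, every subset of size $O(\sqrt t)$ spans $o(t)$ progressions. For $\theta>1$, some such subset spans at least $(2/3-o(1))t$. The same one-variable problem governs droplet formation in two dimensions [2].

### Method

We split $X$ into a Lipschitz part and the edges of one small cluster. Removing high-degree vertices is the idea behind the deletion method [9] and [10]. Lipschitz regularisation by infimal convolution is classical; see [3] for related uses of Lipschitz extensions in concentration of measure.

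The main new step is Lemma 7. It gives upper and lower estimates for the exponential moments of the regularised count in terms of the *exact* variance of $X$. The cluster is handled by conditioned moments and counting cores, adapting ideas of [6, 8].

The proofs of Theorems 1 and 2 use only textbook tools, such as Harris' inequality. Theorem 3 also uses Warnke's theorem outside the range (3).

## 2. Preliminaries

Implicit constants may depend on all fixed parameters. We use the following standard facts, valid for $x\ge0$ and $\theta\ge1$:

$$\tfrac13\min\{x,x^2\}\le\varphi(x)\le\tfrac12x^2,\qquad \theta\varphi(x)\le\varphi(\theta x)\le\theta^2\varphi(x).\tag{4}$$

Also, $\varphi(x)\sim x^2/2$ as $x\to0$. For $0<x\le N$, an $N$-element set has at most $(\mathrm eN/x)^x$ subsets of size at most $x$.

By (H), any $j\le q$ vertices lie in at most $Dn^{q-j}$ edges. Moreover, at most $D|S|^q$ edges have $q$ or more vertices in a set $S$. In particular $e(S)\le D|S|^q$ and $\mu=\Theta(n^qp^k)$. Put

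$$d=n^{q-1}p^{k-1}=\Theta\big(\mu^{1-1/q}p^{k/q-1}\big)=O\big(\mu^{1-1/q}p^{1/q}\big).\tag{5}$$

The letters $f,g$ always denote edges.

**Lemma 4.** *For $A\subseteq S\subseteq V$,*
$$\sum_{f:\ f\cap A\ne\emptyset,\ f\not\subseteq S}p^{|f\setminus S|}=O(|A|d+|S|^qp).\tag{6}$$
*Moreover,*
$$\sum_{f\ne g,\ f\cap g\neq\emptyset}p^{|f\cup g|}=O(\mu(d+p)),\qquad \sigma^2=\mu(1+O(d+p)),\qquad\sigma^2=\Theta(\mu(1+d)).\tag{7}$$

*Proof.* Edges with $|f\cap S|\ge q$ contribute at most $D|S|^qp$ to (6). Those with $|f\cap S|=j<q$ contribute at most $D|A||S|^{j-1}n^{q-j}p^{k-j}$. This expression is geometric in $j$, so it is at most the sum of its values at $j=1$ and $j=q$. This proves (6).

Taking $A=S=g$ and summing over $g$ gives the first estimate in (7). Since
$$\sigma^2=\sum_{f\cap g\ne\emptyset}\big(p^{|f\cup g|}-p^{2k}\big),$$
the second estimate follows, and so does the upper bound in the third.

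Each term of this sum is at least $\gamma p^{|f\cup g|}\ge\gamma p^{2k-1}$. The diagonal terms give $\sigma^2\ge\gamma\mu$. The number of terms is at least $k^{-1}\sum_v\deg(v)^2=\Omega(n^{2q-1})$, so also $\sigma^2=\Omega(\mu d)$. ∎

Until Section 7 we assume (A). Set
$$M=\min\{G(t),\ t^{1/q}L\}.$$
By (4), $M\to\infty$. Call a quantity *negligible* if it is $O(\mathrm e^{-BM})$ for every fixed $B$.

Every set $U$ has either $|U|\ge(t/4D)^{1/q}$ or $e(U)\le t/4$. Hence, by (4),

$$I(t/2)=\Omega(M),\qquad I(2t)\le G(2t)\le4G(t).\tag{8}$$

## 3. The decomposition, and the proof of Theorem 1

It suffices to prove Theorem 1 along some subsequence of any given subsequence. The following proposition is proved in Sections 5 and 6.

**Proposition 5.** *After passing to a subsequence, there are numbers $r,K>0$ and a function $Y(\cdot)$ on subsets of $V$ with the following properties. Write $Y=Y(R)$ and*
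$$Z=\max\{e(S):S\subseteq R,\ |S|\le K\}.$$
*Then, for every fixed $\varepsilon\in(0,1)$:*

- **(P1)** *$Y(S)\le e(S)$ and $Y(S)\le Y(S\cup\{v\})\le Y(S)+r$ for all $S$ and $v$. Also $rM/L=o(t)$.*
- **(P2)** *$\mathbb P(Y=X)\to1$.*
- **(P3)** *Uniformly for $\varepsilon t\le y\le2t$, the probability $\mathbb P(Y\ge\mu+y)$ is at most $\mathrm e^{-(1-o(1))G(y)}$ plus a negligible term.*
- **(P4)** *If $\varepsilon t\le y\le2t$ and $G(y)=O(M)$, then $\mathbb P(Y\ge\mu+y)\ge\mathrm e^{-(1+o(1))G(y)}$.*
- **(P5)** *The probability that $X\ge\mu+t$ and $Z+(Y-\mu)_+<(1-\varepsilon)t$ is negligible.*
- **(P6)** *Either $K^q=o(t)$, or the number $w=K^q/t$ satisfies*
$$p\to0,\qquad n\le t^{1/q}p^{-O(1)},\qquad w\to\infty,\qquad\log w=o(\min\{L,\log t\}).$$
*The second alternative holds if $G(t)=\Omega(t^{1/q}L)$.*

Fix $\delta>0$ and put $\rho=\delta t/K$. Call $U\subseteq V$ a *core* if $|U|\le K$, $e(U)\ge\delta t$, and the induced hypergraph $H[U]$ has minimum degree at least $\rho$.

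**Lemma 6.** *Property (P6) implies $\sum_{U\text{ core}}p^{\delta|U|}=o(1)$.*

*Proof.* If $K^q=o(t)$, there are no cores for large $n$. So assume the second alternative of (P6), and fix $\alpha\in(0,1/2)$. For $T\subseteq V$ define
$$N_T(v)=|\{f\ni v:\ f\setminus\{v\}\subseteq T\}|,\qquad B(T)=\{v\in V:\ N_T(v)\ge\alpha^{k-1}\rho/2\}.$$
Since $k-1\ge q$, we have $\sum_vN_T(v)\le kD|T|^q$. Hence $|T|\le u\le K$ implies
$$|B(T)|=O(u^q/\rho)=O(uw).$$

Let $U$ be a core of size $u$, and let $T$ be an $\alpha$-random subset of $U$. If $v\in U$ has degree $b\ge\rho$ in $H[U]$, then $\mathbb EN_T(v)=\alpha^{k-1}b$. Any two vertices lie in at most $DK^{q-2}$ edges of $H[U]$, so $\operatorname{Var}N_T(v)\le kDK^{q-2}b$. By Chebyshev's inequality,
$$\mathbb P(v\notin B(T))=O(K^{q-2}/\rho)=O(w/K)=o(1),$$
because $K\ge t^{1/q}$ and $w=t^{o(1)}$. Therefore some $T$ satisfies $|T|+|U\setminus B(T)|\le2\alpha u$.

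We can specify $U$ by choosing $T$, then $U\setminus B(T)$, and then $U\cap B(T)$. So the number of cores of size $u$ is at most
$$\Big(\frac{\mathrm en}{2\alpha u}\Big)^{4\alpha u}\,(O(w))^u.$$
Every core has $u\ge(\delta t/D)^{1/q}$. By (P6), the count is thus at most $\exp((C_2\alpha+o(1))uL)$, uniformly in $u$, with $C_2$ independent of $\alpha$. Choose $\alpha$ with $C_2\alpha<\delta/2$. The sum in the lemma is then at most $\sum_{u\ge1}p^{\delta u/2}=o(1)$. ∎

*Proof of Theorem 1.* Let $\delta=\varepsilon/5$, and let $\mathcal C$ consist of the cores and the empty set.

Given $R$, take a set attaining $Z$ and repeatedly delete vertices of degree less than $\rho$. This removes at most $\delta t$ edges. If at least $\delta t$ edges remain, let $U(R)$ be the remaining set. Otherwise let $U(R)=\emptyset$. Then
$$U(R)\in\mathcal C,\qquad U(R)\subseteq R,\qquad e(U(R))\ge Z-2\delta t.\tag{9}$$

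Put $\operatorname{cost}(U)=|U|L+G((1-\varepsilon)t-e(U))$. We claim that for fixed $B$, large $n$ and $0\le x\le BM$,
$$\mathbb P\big(X\ge\mu+t,\ \operatorname{cost}(U(R))\ge x\big)\le5\mathrm e^{-(1-\delta)x}.\tag{10}$$

Let $\mathcal E_U$ be the event that $U\subseteq R$ and $(Y-\mu)_+\ge(1-3\delta)t-e(U)$. By (9) and (P5), applied with $\delta$, the event $X\ge\mu+t$ implies $\mathcal E_{U(R)}$ outside an event of negligible probability. By Lemma 6, it therefore suffices to show that every $U\in\mathcal C$ with $\operatorname{cost}(U)\ge x$ satisfies
$$\mathbb P(\mathcal E_U)\le2p^{\delta|U|}\mathrm e^{-(1-\delta)x}.\tag{11}$$

If $|U|L\ge x$, then (11) follows from $\mathbb P(\mathcal E_U)\le p^{|U|}$.

Suppose that $|U|L<x$. Then $G((1-\varepsilon)t-e(U))>0$, so $y:=(1-4\delta)t-e(U)>\delta t$. By (P1), $r|U|\le\delta t$, and hence $\mathcal E_U$ implies $Y(R\setminus U)\ge\mu+y$. The variable $Y(R\setminus U)$ is at most $Y$ and is independent of the event $U\subseteq R$. By (P3),
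$$\mathbb P(\mathcal E_U)\le p^{|U|}\big(\mathrm e^{-(1-\delta)G(y)}+\mathrm e^{-BM}\big).$$
Since $G(y)\ge x-|U|L$, this gives (11), and so (10) is proved.

(a) Take $x=\min\{I((1-\varepsilon)t),Ct^{1/q}L\}$, which is $\Theta(M)$ by (8). Every set has cost at least $x$, so (10) gives $\Phi\ge(1-\delta)x-\log5\ge(1-\varepsilon)x$.

(b) The first inequality follows from (a), since $I$ is nondecreasing. For the second, let $U$ attain $I_+:=I((1+\varepsilon)t)$, and put $y=(1+\varepsilon)t-e(U)$. By (8) and the hypothesis, $I_+=\Theta(M)$. Thus $G(y)=O(M)$ and $r|U|=o(t)$.

If $U\subseteq R$, then (P1) gives
$$X\ge e(U)+e(R\setminus U)\ge e(U)+Y-r|U|.$$
Since $Y$ is increasing, Harris' inequality yields
$$\mathbb P(X\ge\mu+t)\ge p^{|U|}\,\mathbb P(Y\ge\mu+y-\varepsilon t/2).$$
If $y\le\varepsilon t/4$, the last probability tends to $1$, by (P2) and Chebyshev's inequality for $X$. Otherwise it is at least $\mathrm e^{-(1+o(1))G(y)}$, by (P4). In both cases
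$$\Phi\le(1+o(1))I_+.\tag{12}$$

(c) Apply (10) with $x=(1+\varepsilon)I_+$. Since $(1-\delta)(1+\varepsilon)>1$, comparison with (12) shows that $\operatorname{cost}(U(R))<x$ with conditional probability $1-o(1)$. If $G(t)=\Omega(t^{1/q}L)$, then $K\ge Ct^{1/q}$ by (P6), and the last assertion follows from (9). ∎

## 4. Exponential moments of the Lipschitz minorant

This section applies to an arbitrary $k$-uniform hypergraph. For $r>0$ define
$$Y(S)=\min_{A\subseteq V}\{e(S\setminus A)+r|A|\}.\tag{13}$$
Clearly $Y(S)\le e(S)$ and $Y(S)\le Y(S\cup\{v\})\le Y(S)+r$. If $H[S]$ has maximum degree at most $r$, then $Y(S)=e(S)$.

For $\lambda\ge0$, let $\mathbb P_\lambda$ be the probability measure whose density with respect to $\mathbb P$ is proportional to $\mathrm e^{\lambda Y}$. Put
$$F(\lambda)=\log\mathbb E\,\mathrm e^{\lambda(Y-\mu)},\qquad\beta(\lambda)=\max_{|T|\le k}\mathbb E_\lambda\big[e(R\cup T)-Y(R\cup T)\big].$$

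**Lemma 7.** *If an event $\mathcal E$ is determined by $R\cap T$, then*
$$\mathrm e^{-\lambda r|T|}\,\mathbb P(\mathcal E)\le\mathbb P_\lambda(\mathcal E)\le\mathrm e^{\lambda r|T|}\,\mathbb P(\mathcal E).\tag{14}$$
*Moreover,*
$$\mathrm e^{-k\lambda r}\lambda\sigma^2-(1+\lambda\mu)\beta(\lambda)\ \le\ F'(\lambda)\ \le\ \mathrm e^{2k\lambda r}\lambda\sigma^2.\tag{15}$$

*Proof.* We have $Y(R\setminus T)\le Y\le Y(R\setminus T)+r|T|$, and $Y(R\setminus T)$ is independent of $\mathcal E$. So $\mathbb E[\mathbf 1_{\mathcal E}\mathrm e^{\lambda Y}]$ equals $\mathbb P(\mathcal E)\,\mathbb E\,\mathrm e^{\lambda Y(R\setminus T)}$ times a factor in $[1,\mathrm e^{\lambda r|T|}]$. Dividing by the same estimate for the sure event gives (14).

For an edge $f$, put
$$\Delta_f=e(R\cup f)-e(R),\qquad\Delta_f'=Y(R\cup f)-Y(R).$$
Then $0\le\Delta'_f\le kr$. If $A$ attains the minimum defining $Y(R)$, then
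$$\Delta'_f\le e((R\cup f)\setminus A)-e(R\setminus A)\le\Delta_f.$$

Conditionally on $f\subseteq R$, the random set has the law of $R\cup f$. This gives two identities:
$$\mathbb E_\lambda X=\sum_fp^k\,\frac{\mathbb E\,\mathrm e^{\lambda Y(R\cup f)}}{\mathbb E\,\mathrm e^{\lambda Y}}=\sum_fp^k\,\mathbb E_\lambda\mathrm e^{\lambda\Delta'_f},$$
$$\sum_fp^k\,\mathbb E\Delta_f=\sum_f\big(\mathbb E[X\mathbf 1_{f\subseteq R}]-p^k\mu\big)=\sigma^2.$$

Now $\Delta_f=\sum_g\mathbf 1\{g\subseteq R\cup f,\ g\not\subseteq R\}$, and the indicator for $g$ is determined by $R\cap g$. By (14),
$$\mathrm e^{-k\lambda r}\sigma^2\le\sum_fp^k\,\mathbb E_\lambda\Delta_f\le\mathrm e^{k\lambda r}\sigma^2.$$

Recall that $F'(\lambda)=\mathbb E_\lambda Y-\mu$. Using $\mathrm e^x\le1+x\mathrm e^x$, we obtain
$$\mathbb E_\lambda Y\le\mathbb E_\lambda X\le\mu+\lambda\mathrm e^{k\lambda r}\sum_fp^k\,\mathbb E_\lambda\Delta_f\le\mu+\mathrm e^{2k\lambda r}\lambda\sigma^2.$$

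For the other direction, $\Delta'_f\ge\Delta_f-[e(R\cup f)-Y(R\cup f)]$, so $\mathbb E_\lambda\Delta'_f\ge\mathbb E_\lambda\Delta_f-\beta(\lambda)$. Using $\mathrm e^x\ge1+x$, we obtain
$$\mathbb E_\lambda Y\ge\mathbb E_\lambda X-\beta(\lambda)\ge\mu+\mathrm e^{-k\lambda r}\lambda\sigma^2-(1+\lambda\mu)\beta(\lambda).\qquad∎$$

## 5. Proof of Proposition 5: the main case

Put $c=1/(10k)$. In this section we assume that $t>p^{-c}$.

Then $L=O(\log t)$, so $M\le t^{2/3}$ for large $n$. Also $t^2\ge\sigma^2=\Omega(n^qp^k)=\Omega(n^qt^{-k/c})$, so $t\ge n^{\Omega(1)}$.

### 5.1. The parameters; properties (P1) and (P6)

Let $\tau=t/n^q=O(1)$ and $h=1+\max\{0,\log(n/M)\}$. Since $p\tau\to0$, we may pass to a subsequence on which one of the following two cases holds.

**Case I: $\tau\to0$ and $\tau=O(p^{4k})$.** By (4) and (7),
$$M\le t^2/\sigma^2=O(n\tau^2p^{-2k})=O(n\tau^{3/2}).$$
Hence $Mh=O(n\tau^{3/2}\log(1/\tau))=o(n\tau)$. It follows that $(Mh)^q=o(t)$ and $Md=o(t)$. In particular, this case cannot occur if $G(t)=\Omega(t^{1/q}L)$.

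**Case II: $p\to0$ and $\tau\ge p^{4k}$.** Here $n\le t^{1/q}p^{-4k/q}$. Since $\sigma^2=O(n^{2q-1})$, (4) gives $M=\Omega(n\tau^2)$. Thus $h=O(L)$ and $Mh=O(t^{1/q}L^2)$.

We check that again $Md=o(t)$. Put $x=t/\mu$ and $\zeta=p^{1/q}L=o(1)$. The bounds $M\le t^2/\sigma^2$ and $M\le t^{1/q}L$, together with (7) and (5), give
$$Md/t=O\big(\min\{x,\ \zeta x^{-(1-1/q)}\}\big)=O(\sqrt\zeta).$$
For the last step, use the first term when $x\le\sqrt\zeta$ and the second otherwise.

Now let $\omega\to\infty$ slowly, and set
$$m=\lceil\omega M\rceil,\qquad \ell=\lceil\omega mh\rceil,\qquad r=t/m,\qquad K=\begin{cases}m+k\ell&\text{in Case I,}\\ t^{1/q}L^3&\text{in Case II.}\end{cases}$$
If $\omega$ grows slowly enough, then $K^q=o(t)$ in Case I, and in both cases
$$m+k\ell\le K,\qquad md+K^qp=o(t),\qquad r\ge t^{1/4}\ge n^{\Omega(1)}.\tag{16}$$
In particular $d=o(r)$.

Define $Y$ by (13). Property (P1) holds because $rM\le t/\omega$ and $L=\Omega(1)$. Property (P6) holds because in Case II we have $w=L^{3q}$ and $L=O(\log t)$.

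### 5.2. Properties (P2)–(P4)

Fix $0\le\lambda\le1/r$, a vertex $v$, and a set $T$ with $|T|\le k$. Let $Q$ be the number of edges that contain $v$ and lie inside $R\cup T\cup\{v\}$. Put $j=\lceil\log^2n\rceil$.

For edges $f_1,\dots,f_j$ containing $v$, write $S_i=T\cup\{v\}\cup f_1\cup\dots\cup f_i$. By (14),
$$\mathbb E_\lambda Q^j\le\mathrm e^{kj}\sum_{f_1,\dots,f_j\ni v}\ \prod_{i=1}^jp^{|f_i\setminus S_{i-1}|}\le\big(O(d+j^q)\big)^j.$$
Here we summed over $f_j,\dots,f_1$ in turn, using (6) with $A=\{v\}$ and the bound $e(S_{i-1})=O(j^q)$.

Since $d+j^q=o(r)$, Markov's inequality gives $\mathbb P_\lambda(Q>r)\le\mathrm e^{-j}$. A union bound over $v$ shows that
$$\mathbb P_\lambda\big(Y(R\cup T)\ne e(R\cup T)\big)\le n\mathrm e^{-j}.$$
Taking $\lambda=0$ and $T=\emptyset$ proves (P2).

It also follows that $\beta(\lambda)\le Dn^{q+1}\mathrm e^{-j}$, so $(1+\lambda\mu)\beta(\lambda)=o(1)$. Integrating (15), we get, uniformly for $0\le\lambda\le1/r$,
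$$\tfrac12\mathrm e^{-k\lambda r}\lambda^2\sigma^2-o(1)\le F(\lambda)\le\tfrac12\mathrm e^{2k\lambda r}\lambda^2\sigma^2.\tag{17}$$

*Proof of (P3).* Take $\lambda=\min\{y/\sigma^2,\ 1/(r\sqrt\omega)\}$. Then $\lambda r\to0$ and $\lambda\sigma^2\le y$, so
$$\mathbb P(Y\ge\mu+y)\le\mathrm e^{F(\lambda)-\lambda y}\le\mathrm e^{-(1-o(1))\lambda y/2}.$$
Either $\lambda y/2=y^2/(2\sigma^2)\ge G(y)$, or $\lambda y/2\ge\varepsilon\sqrt\omega M/2$. In the latter case the bound is negligible.

*Proof of (P4).* We use Cramér's change of measure. Since $G(y)=O(M)=o(y)$, (4) gives $y=o(\sigma^2)$. Thus $b:=y^2/\sigma^2\sim2G(y)$, and $b\to\infty$.

The number $\lambda_0=y/\sigma^2=b/y$ satisfies $\lambda_0r=O(M/m)=o(1)$. By (17), for every fixed $\theta>0$,
$$F(\theta\lambda_0)=(\theta^2/2+o(1))b.$$

Fix $\eta>0$, and put $\theta=1+\eta$ and $\lambda=\theta\lambda_0$. Apply Markov's inequality under $\mathbb P_\lambda$ to $\mathrm e^{\pm\eta\lambda_0(Y-\mu)}$. This gives
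$$\mathbb P_\lambda\big(|Y-\mu-\theta y|\ge\eta y\big)\le\sum_{\pm}\mathrm e^{F((\theta\pm\eta)\lambda_0)-F(\theta\lambda_0)\mp\eta(\theta\pm\eta)b}=2\mathrm e^{-(\eta^2/2+o(1))b}\to0.$$
So $y\le Y-\mu\le(\theta+\eta)y$ holds with $\mathbb P_\lambda$-probability at least $1/2$. Hence
$$\mathbb P(Y\ge\mu+y)\ge\tfrac12\mathrm e^{F(\lambda)-\lambda(\theta+\eta)y}=\mathrm e^{-(\theta^2/2+\theta\eta+o(1))b}.$$
Letting $\eta\to0$ proves (P4).

### 5.3. Property (P5)

Let $X_A$ be the number of edges of $H[R]$ that meet $A$, and put
$$W=\max\{X_A:\ A\subseteq R,\ |A|\le m\}.$$
We first show that
$$W\ge\min\{X-Y,\ t\}.\tag{18}$$
Let $A\subseteq R$ attain the minimum defining $Y$, so that $X-Y=X_A-r|A|\ge0$. If $|A|\le m$, then $W\ge X-Y$. Otherwise, a uniformly random $m$-subset of $A$ meets each edge counted by $X_A$ with probability at least $m/|A|$. Then $W\ge mX_A/|A|\ge mr=t$. This proves (18).

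Put $\delta=\varepsilon/2$. Fix $s\in[0,t]$ and a set $A$ with $|A|\le m$. For edges $f_1,\dots,f_\ell$ meeting $A$, write $S_i=A\cup f_1\cup\dots\cup f_i$. Then
$$\mathbb E\big[X_A^\ell\,\mathbf 1\{A\subseteq R,\ Z\le s\}\big]=\sum_{f_1,\dots,f_\ell}\mathbb P(S_\ell\subseteq R,\ Z\le s).$$
Each term is at most $\prod_ip^{|f_i\setminus S_{i-1}|}$. Since $|S_i|\le K$, a term vanishes unless $e(S_i)\le s$ for all $i$.

Whenever $e(S_{i-1})\le s$, (6) and (16) give
$$\sum_{f:\ f\cap A\neq\emptyset}p^{|f\setminus S_{i-1}|}\le s+O(md+K^qp)\le s+\delta t/2.$$
So the expectation is at most $(s+\delta t/2)^\ell$. By Markov's inequality,
$$\mathbb P(A\subseteq R,\ Z\le s,\ X_A\ge s+\delta t)\le\Big(\frac{s+\delta t/2}{s+\delta t}\Big)^\ell\le\mathrm e^{-\delta\ell/4}.$$
There are at most $\mathrm e^{mh}$ sets $A$ of size at most $m$, and $\ell\ge\omega mh$. Therefore
$$\mathbb P(Z\le s,\ W\ge s+\delta t)\quad\text{is negligible, uniformly in }s\in[0,t].\tag{19}$$

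Suppose that $X\ge\mu+t$ and $Z+(Y-\mu)_+<(1-2\delta)t$. Then both $X-Y$ and $t$ exceed $Z+2\delta t$, so $W>Z+2\delta t$ by (18). Let $s$ be the least multiple of $\delta t$ with $s\ge Z$. Then $s\le t$, and the event in (19) occurs. There are only $O(1)$ possible values of $s$, so (P5) follows. ∎

## 6. Proof of Proposition 5: the very sparse case

Now assume that $t\le p^{-c}$, where $c=1/(10k)$ as before. Then $p\to0$ and $\mu=O(\sigma^2)=O(t^2)=O(p^{-2c})$. In particular $n\le p^{-O(1)}$.

By (5), $d=O(p^{8c})$. Consequently,
$$jd+j^qp+\mu(d+p)=O(p^{6c})\qquad\text{whenever }j=O(t^2).\tag{20}$$
By (7), $\sigma^2\sim\mu$. By (4), it follows that $G(y)\sim\mu\varphi(y/\mu)$ uniformly in $y>0$.

Let $Y(S)$ be the maximum number of pairwise disjoint edges in $H[S]$. Put
$$r=1,\qquad\omega=\min\{L,\log t\},\qquad K=\omega t^{1/q}\le t.$$
Properties (P1) and (P6) are immediate. By (7) and (20), with probability $1-o(1)$ no two edges of $H[R]$ intersect. This gives (P2).

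*Proof of (P3).* As in [4], $\binom Yj$ is at most the number of $j$-edge matchings in $H[R]$, so $\mathbb E\binom Yj\le\mu^j/j!$. Hence $\mathbb E(1+z)^Y\le\mathrm e^{\mu z}$ for $z\ge0$. Markov's inequality with $z=y/\mu$ gives
$$\mathbb P(Y\ge\mu+y)\le\mathrm e^{-\mu\varphi(y/\mu)}.$$

*Proof of (P4).* We adapt the argument of [10, Section 4.2]. If $p\le n^{-2}$, then $\mu=O(p^{k-q/2})=O(p)$, and so
$$\mu\varphi(y/\mu)\ge y\log(y/\mu)-y=\Omega(tL).$$
This contradicts $G(y)=O(M)=O(t^{1/q}L)$. Thus $p>n^{-2}$ for large $n$.

Let $j$ be an integer in $[\mu+y,\mu+2y]$. Then $j=O(t^2)=O(n^{4c})$, so $j^k=o(n)$. Choose edges $f_1,\dots,f_j$ independently and uniformly. A given set $T$ lies in $f_i$ with probability $O(n^{-\min\{|T|,q\}})$. In particular, the chosen edges are pairwise disjoint with probability $1-O(j^2/n)$.

Suppose they are disjoint and their union contains a further edge $g$. Then $g$ splits into at least two nonempty parts, lying in different $f_i$. Since $k>q$, the sum of $\min\{|T|,q\}$ over these parts $T$ is at least $q+1$. So this happens with probability $O(n^qj^kn^{-q-1})=o(1)$.

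Hence there are $(1-o(1))e(V)^j/j!$ matchings of size $j$ whose vertex set $S$ spans no other edge. By Harris' inequality, (6) and (20), each of them is the entire edge set of $H[R]$ with probability at least
$$p^{kj}\prod_{g\not\subseteq S}\big(1-p^{|g\setminus S|}\big)\ge p^{kj}\exp\big(-(1+O(p))(\mu+o(1))\big)=p^{kj}\mathrm e^{-\mu-o(1)}.$$
By Stirling's formula, uniformly in $j$,
$$\mathbb P(Y=j)\ge(1-o(1))\,\mathrm e^{-\mu}\frac{\mu^j}{j!}=\Omega(j^{-1/2})\,\mathrm e^{-\mu\varphi((j-\mu)/\mu)}.$$

Fix $\eta\in(0,1)$ and sum over $\mu+y\le j\le\mu+(1+\eta)y$. The number of terms is at least $\eta y-1\gg\sqrt{\mu+2y}$. Using (4), we get, for large $n$,
$$\mathbb P(Y\ge\mu+y)\ge\mathrm e^{-(1+\eta)^2\mu\varphi(y/\mu)}.$$
Letting $\eta\to0$ proves (P4).

*Proof of (P5).* Let $N$ be the union of those edges of $H[R]$ that meet another edge of $H[R]$. The remaining edges form a matching, so $X\le Y+e(N)$. If $|N|\le K$, then $X\le Y+Z$, and the event in (P5) does not occur. It suffices to show that $\mathbb P(|N|>K)$ is negligible.

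An *extension* of a set $S$ is either

- an edge that meets $S$ and is not contained in $S$, or
- the union of two distinct intersecting edges, both disjoint from $S$.

If $|S|\le K$, then (6), (7) and (20) give $\sum_Ep^{|E\setminus S|}\le p^c$, where the sum is over all extensions $E$ of $S$.

If $|N|>K\ge|S|$, then $R$ contains an extension of $S$. Indeed, choose $v\in N\setminus S$ and distinct intersecting edges $f,g$ of $H[R]$ with $v\in f$. If $f$ meets $S$, take $f$. If only $g$ meets $S$, take $g$. Otherwise take $f\cup g$.

An extension has fewer than $2k$ vertices. So if $|N|>K$, we can start from $S=\emptyset$ and successively add $j=\lfloor K/(2k)\rfloor$ extensions inside $R$. A union bound over such sequences gives
$$\mathbb P(|N|>K)\le p^{cj}=\exp\big(-\Omega(\omega t^{1/q}L)\big),$$
which is negligible. ∎

This completes the proofs of Proposition 5 and Theorem 1.

## 7. Proofs of Theorems 2 and 3

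*Proof of Theorem 2.* All three hypergraphs satisfy (H), and $e([u])\sim\kappa u^q$ as $u\to\infty$. We first check that every set $U$ of $u$ positive integers satisfies
$$e(U)\le\kappa u^q.\tag{21}$$

- *Schur triples.* The $i$-th smallest element of $U$ is the largest element of at most $(i-1)/2$ triples. Sum over $i$.
- *Additive quadruples.* The $i$-th and $j$-th smallest elements, with $i<j$, are the two extreme elements of at most $(j-i-1)/2$ quadruples. The sum is $\binom u3/2\le u^3/12$.
- *Progressions* (see [1]). Split $U$ into $k-1$ consecutive blocks whose sizes $b_i$ differ by at most one. Given a progression $x_1<\dots<x_k$, take the least $i\ge1$ such that $x_{i+1}$ lies in one of the first $i$ blocks. Then $x_i$ and $x_{i+1}$ both lie in block $i$, and together with $i$ they determine the progression. Hence $e(U)\le\sum_i\binom{b_i}2\le u^2/(2(k-1))$.

By (21), $I\ge J$. By (4), $J((1-\varepsilon)t)\ge(1-\varepsilon)^2J(t)$. Since $J(t)\le(t/\kappa)^{1/q}L$, Theorem 1(a) with large $C$ gives $\Phi\ge(1-\varepsilon)^3J(t)$.

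For the other direction, let $s$ attain $J(t)$, and put $u=\lceil((1+2\varepsilon)s/\kappa)^{1/q}\rceil$. There are three cases.

1. If $s\le\varepsilon t$, then $I((1+\varepsilon)t)\le G((1+\varepsilon)t)\le(1+O(\varepsilon))J(t)$.
2. If $s>\varepsilon t$ and $u\le n$, then $e([u])\ge(1+\varepsilon)s$ for large $n$. Hence
$$I((1+\varepsilon)t)\le uL+G((1+\varepsilon)(t-s))\le(1+O(\varepsilon))J(t).$$
3. If $s>\varepsilon t$ and $u>n$, then the event $R=V$ shows that $\Phi\le nL\le uL\le(1+O(\varepsilon))J(t)$.

In the first two cases, Theorem 1(b) also gives $\Phi\le(1+O(\varepsilon))J(t)$. Letting $\varepsilon\to0$ completes the proof. ∎

*Proof of Theorem 3.* In [10] the vertex set may have up to $Dn$ elements. Its size is then still $\Theta(n)$, so this affects only the constants below. We may also assume $\lambda_*\ge2$: apply Warnke's theorem with $2D$ in place of $D$, and double the resulting $\lambda_*$.

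By his theorem, it remains to treat the range (3) with $t\ge\sigma$. In this range, for large $n$,
$$p=o(1),\qquad \mu\ge n^{\Omega(1)},\qquad \sigma^2=O(\mu\log n),\qquad \sigma\le t\le\mu=O(\sigma^2).$$
By (4) and (7), both $\varphi(t/\mu)\mu^2/\Lambda$ and $G(t)$ are $\Theta(t^2/\sigma^2)$. Thus the minima in (1) and (2) are both $\Theta(M)$, and $M=\Omega(1)$.

It suffices to show that along every sequence in this range $\Phi=\Omega(M)$, and that $\Phi=O(M)$ under the clustering condition. We may assume that $t/\sigma$ either tends to infinity or is bounded.

Suppose that $t/\sigma\to\infty$, so that (A) holds. Theorem 1(a) and (8) give $\Phi=\Omega(M)$. The clustering condition provides $O(\sqrt t)$ vertices spanning at least $2t$ edges. Together with (8), this gives $I(2t)=O(M)$. Theorem 1(b) then gives $\Phi=O(M)$.

Suppose that $t/\sigma$ is bounded, so that $M=\Theta(1)$. Cantelli's inequality gives
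$$\mathbb P(X\ge\mu+t)\le\frac{\sigma^2}{\sigma^2+t^2}\le\frac12,$$
so $\Phi=\Omega(M)$.

Assume for a contradiction that $\Phi\to\infty$ along a subsequence. Choose $\omega\to\infty$ with $\omega^2=o(\Phi)$ and $\omega\le\sigma^{1/4}$. Then $t'=\omega\sigma$ satisfies $t\le t'\le\mu$ and (A), and
$$I(2t')\le G(2t')\le2\omega^2=O(\sqrt{t'}\,L).$$
Theorem 1(b), applied with $t'$, gives $\Phi\le-\log\mathbb P(X\ge\mu+t')=O(\omega^2)$. This is a contradiction, so $\Phi=O(1)=O(M)$. ∎
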